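# Recurrence, uniqueness and spectral gaps for random countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mixing random countable Markov shifts over an aperiodic ergodic base, with no big images, local compactness or uniformity assumption. We give a necessary and sufficient condition for the Ruelle–Perron–Frobenius theorem and prove that there is at most one equilibrium state. We then prove that a quenched spectral gap, quenched exponential mixing and a pressure gap at infinity are equivalent, and that they hold for an open and dense set of potentials. We apply this to pinning models with arbitrary integrable ergodic disorder and to uniformly Hölder potentials on random β-shifts.

## 1. Introduction

### 1.1 Previous results

Three theorems form the core of thermodynamic formalism for a mixing countable Markov shift.

- The Ruelle–Perron–Frobenius (RPF) theorem, with a finite invariant measure, holds exactly for positive recurrent potentials (Sarig [Sa]).
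- There is at most one equilibrium state (Buzzi–Sarig [BS]).
- There is a spectral gap exactly for strongly positive recurrent potentials, and these are open and dense (Cyr–Sarig [CS]).

Their proofs rely on renewal theory and on inducing on a state. Both use homogeneity in time, which is lost in a random environment.

Random shifts with finite alphabets were treated by Bogenschütz–Gundlach [BG] and Kifer [Ki]. For countable alphabets, Denker, Kifer and Stadlbauer [DKS] introduced the relative Gurevich pressure, proved a variational principle, and obtained an RPF theorem under additional hypotheses. Stadlbauer proved the RPF theorem [St1] and exponential convergence [St2] under the big images and preimages (b.i.p.) property. Mayer and Urbański [MU] obtained a spectral gap for a class of locally compact shifts, under conditions that are uniform in the environment.

These results give sufficient conditions for particular classes of shifts. To my knowledge, none of the three theorems above was known for general mixing random shifts. We prove all three.

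### 1.2 Setting

Let $\theta$ be an ergodic automorphism of a nonatomic Lebesgue space $(\Omega,\mathbb P)$. We are given measurable nonempty alphabets $\mathcal A_\omega\subset\mathbb N$, and measurable 0–1 matrices indexed by $\mathcal A_\omega\times\mathcal A_{\theta\omega}$ with no zero row or column. Let $X_\omega$ and $\hat X_\omega$ be the spaces of one-sided and two-sided admissible sequences. Let $T$ be the skew product of $\theta$ and the shift.

An *invariant measure* is a $T$-invariant probability with marginal $\mathbb P$. We identify it with its two-sided extension.

Once $\omega$ is fixed, a subscript $n$ on a random object stands for $\theta^n\omega$. Thus $\varphi_n(x)=\varphi_{\theta^n\omega}(x_n,x_{n+1},\dots)$. A *state* is a pair $(n,b)$ with $b\in\mathcal A_n$, and a *path* is an admissible word $w_m\dots w_n$. For $E\subset\Omega$, an integer $n$ is an *$E$-time* if $\theta^n\omega\in E$. Put $\Omega_b=\{\omega:b\in\mathcal A_\omega\}$.

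Let $\varphi$ be a measurable real potential, and let $\operatorname{var}_k$ denote the supremum of the oscillations on cylinders of length $k$. Set
$$H_{m,n}(w)=\sum_{m\le i<n}\ \inf_{[w_i\dots w_n]}\varphi_i,\qquad Z_{m,n}(b,c)=\sum_{w_m=b,\ w_n=c}e^{H_{m,n}(w)}.$$
We always assume the following.

**(M) Mixing.** For all $b,c$ and a.e. $\omega\in\Omega_b$ there is $N_{bc}(\omega)$ such that a path joins $(0,b)$ to every state $(n,c)$ with $n\ge N_{bc}(\omega)$.

**(V) Summable variations.** $B(\omega):=\sum_{k\ge1}\operatorname{var}_{k+1}\varphi_{\theta^{-k}\omega}<\infty$ a.s.

**(F) Finite pressure.** There are a symbol $a$ and a set $E\subset\Omega_a$ of positive measure such that, for a.e. $\omega\in E$, we have $\limsup\frac1n|\log Z_{0,n}(a,a)|<\infty$ along $E$-times.

After shrinking $E$, the sequence $\frac1n\log Z_{0,n}(a,a)$ converges along $E$-times to the relative Gurevich pressure $P(\varphi)$ (Lemma 2).

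Let $\mathcal M_\varphi$ be the set of invariant measures $\mathfrak m$ with $\varphi\in L^1(\mathfrak m)$. Put $\mathsf F(\mathfrak m)=\operatorname{Ent}(\mathfrak m)+\int\varphi\,d\mathfrak m$, where Ent is entropy relative to the base. An *equilibrium state* is a maximizer of $\mathsf F$ on $\mathcal M_\varphi$.

The transfer operator is $\mathcal L_\omega f(x)=\sum_b e^{\varphi_\omega(bx)}f(bx)$. An *RPF triple* consists of measurable families of numbers $\lambda_\omega>0$, positive continuous functions $h_\omega$ and σ-finite measures $\nu_\omega$ with
$$\mathcal L_\omega h_\omega=\lambda_\omega h_{\theta\omega},\qquad \mathcal L_\omega^*\nu_{\theta\omega}=\lambda_\omega\nu_\omega,\qquad \nu_\omega(h_\omega)=1 .$$
Given a triple, we write $\mu_\omega=h_\omega\nu_\omega$, $L_\omega=\lambda_\omega^{-1}\mathcal L_\omega$ and $L^n_\omega=L_{\theta^{n-1}\omega}\cdots L_\omega$.

A *test function* is a finite sum $\psi=\sum_w c_w(\omega)1_{[w]}(x)$, with bounded measurable $c_w\ge0$, such that $\psi_\omega\not\equiv0$ with positive probability. The function $p_\psi(t)=P(\varphi+t\psi)$ is convex and nondecreasing.

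**Definition.** The potential $\varphi$ is *positive recurrent* if $p_\psi'(0+)>0$ for some test function $\psi$. It is *strongly positive recurrent* (SPR) if $p_\psi'(0-)>0$, equivalently $P(\varphi-\psi)<P(\varphi)$, for some test function $\psi$.

These definitions are modelled on known descriptions of the deterministic notions; compare [GS, RS].

### 1.3 Results

An invariant measure is *Gibbs* if its two-sided fibre measures satisfy the Dobrushin–Lanford–Ruelle equations, recalled in §3.

**Theorem A.** *The following are equivalent:*

*(a) $\varphi$ is positive recurrent;*

*(b) there is an invariant Gibbs measure;*

*(c) there is an RPF triple.*

*In this case the triple is unique up to replacing $(\lambda,h,\nu)$ by $(\lambda c/(c\circ\theta),\,ch,\,\nu/c)$ with $c=c(\omega)>0$. It can be chosen with $\log\lambda\in L^1$ and $\int\log\lambda\,d\mathbb P=P(\varphi)$. The measure $\mu$ is the only invariant Gibbs measure, $p_\psi'(0+)=\mu(\psi)>0$ for every test function, and almost surely*
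$$\|L^n_\omega f-\nu_\omega(f)h_n\|_{L^1(\nu_n)}\to0\qquad\text{for all }f\in L^1(\nu_\omega).\tag{1.1}$$

*Whether or not (a) holds, there is at most one equilibrium state. One exists if and only if $\varphi$ is positive recurrent and $\varphi\in L^1(\mu)$, and it is then $\mu$.*

For the spectral gap we use a local Hölder condition, which implies (V).

**(H)** $\operatorname{var}_k\varphi_\omega\le\kappa(\omega)r^k$ for $k\ge2$, where $0<r<1$, $\kappa\ge1$ and $\log\kappa\in L^1$.

Put $s=\sqrt r$ and $D(\omega)=\sum_{k\ge1}\kappa(\theta^{-k}\omega)s^k$. If $x,y\in X_\omega$ first differ at index $l$, set $d_\omega(x,y)=D(\omega)r^l$ when $l\geq1$, and $d_\omega(x,y)=\infty$ when $l=0$. Let $\|f\|_{\rm Lip}=\sup|f|+\sup|f(x)-f(y)|/r^{l}$.

A *weight* is a measurable family $V_\omega\ge h_\omega$ with $V_\omega(x)\le e^{d_\omega(x,y)}V_\omega(y)$ and $\nu_\omega(V_\omega)<\infty$. It defines a Banach space on each fibre: $\|f\|_V$ is the least $C$ such that
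$$|f|\le CV_\omega,\qquad |f(x)-f(y)|\le C\,d_\omega(x,y)V_\omega(x)\quad\text{whenever }d_\omega(x,y)\le1 .$$
A positive random variable $C$ is *tempered* if $\log C(\theta^n\omega)=o(|n|)$ a.s.

Finally, the *pressure at infinity* $P_\infty(\varphi)$ is the supremum of $\limsup_k\mathsf F(\mathfrak m_k)$ over all sequences in $\mathcal M_\varphi$ with $\mathfrak m_k(x_0=b)\to0$ for every $b$. Here $\sup\emptyset=-\infty$.

**Theorem B.** *Assume (H). The following are equivalent.*

*(i) $\varphi$ is SPR.*

*(ii) $\varphi$ is positive recurrent and has a spectral gap: there are a weight $V$ with $\nu_\omega(V_\omega)$ tempered, a constant $\sigma<1$ and a tempered $C$ such that*
$$\|L_\omega^nf-\nu_\omega(f)h_n\|_V\le C(\omega)\sigma^n\|f\|_V\qquad(n\ge0).$$

*(iii) $\varphi$ is positive recurrent and $\mu$ has quenched exponential decay of correlations: there are $\sigma<1$ and a finite measurable $C$ such that*
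$$|\mu_\omega(f\cdot g\circ T^n)-\mu_\omega(f)\mu_{n}(g)|\le C(\omega)\sigma^n\|f\|_{\rm Lip}\|g\|_\infty\qquad(n\ge0).$$

*If $\mathcal M_\varphi\ne\emptyset$, they are also equivalent to*

*(iv) $P_\infty(\varphi)<P(\varphi)$.*

*When (i) holds, $C$ in (iii) can be taken tempered. Moreover, for every test function $\psi$, the function $p_\psi$ is differentiable at $0$, and $\mathsf F(\mathfrak m_k)\to P(\varphi)$ implies $\mathfrak m_k(\psi)\to\mu(\psi)$.*

The systems of [St2], and those of [MU] over an ergodic base, satisfy (iii) and are therefore SPR. For $\varphi_\omega(x)=\log M_\omega(x_0,x_1)$, the two theorems give a Perron–Frobenius theory for stationary products of infinite nonnegative matrices.

**Corollary C.** *Among potentials satisfying (H), (F) and $\mathcal M_\varphi\neq\emptyset$, those with a spectral gap are open and dense for the uniform distance.*

Section 6 contains two applications outside the b.i.p. class. We do not distinguish null recurrence from transience. We also do not study moments of $C$; for such estimates under mixing assumptions on the base, see [Ha].

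### 1.4 Method

We construct a two-sided Gibbs measure first and read off the RPF triple from it. Uniqueness combines the classical bounded-interaction argument [Ge, Ch. 8] with relatively independent joinings, in the spirit of [PQS].

For Theorem B we prove a random Doeblin–Fortet inequality, the tool that [St2] notes is missing in this setting. Buzzi [Bu] used such inequalities for random interval maps. Our weight is the Green function of a killed operator, as in the theory of geometrically ergodic chains. Rescaling the metric by $D$ follows [HM, St2].

We use the theorems of Birkhoff, Kac and Kingman, martingale convergence, and the following standard facts on relative entropy (see [KL]).

- $\operatorname{Ent}(\mathfrak m)$ is the supremum of the relative entropies of the finite partitions by $\min(x_0,N)$. In particular it is at least the conditional entropy of $x_0$ given $(\omega,x_1,x_2,\dots)$.
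- It is the average of the entropies of the ergodic components.
- The Shannon–McMillan–Breiman theorem holds for fibre measures and finite partitions.

## 2. Pressure

Statements about $\omega$ hold almost surely. Sets named $E$ or $G$ have positive measure. We write $R$ for the first return time to $E$, so that $\int_ER\,d\mathbb P=1$.

We often *shrink* $E$, in the following sense. Suppose a property of $(\omega,n)$ holds for a.e. $\omega\in E$ and all large $E$-times $n$. Since $\theta$ is aperiodic, there is $E'\subset E$, with arbitrarily large minimal return time, on which it holds for all $E'$-times $n>0$.

**Lemma 1.** *Let $S$ be an ergodic automorphism of a finite measure space, and let $u$ be a finite measurable function with $(u\circ S-u)^+\in L^1$. Then $u\circ S-u$ is integrable with mean zero, and $u\circ S^n=o(|n|)$ a.e.*

*Proof.* By Birkhoff's theorem, $u\circ S^n/n$ converges a.e. to the mean of $u\circ S-u$, which lies in $[-\infty,\infty)$. It also tends to $0$ in measure, so the mean is zero. For $n\to-\infty$, apply Birkhoff's theorem to $S^{-1}$. ∎

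### Interactions

By (V), $\operatorname{var}_k\varphi_\omega\to0$ in probability, and hence a.s. by monotonicity. So $\varphi_i=\sum_{j>i}\Phi_{ij}$, where
$$\Phi_{i,i+1}(x)=\inf_{[x_ix_{i+1}]}\varphi_i,\qquad \Phi_{ij}(x)=\inf_{[x_i\dots x_j]}\varphi_i-\inf_{[x_i\dots x_{j-1}]}\varphi_i\ge0\quad(j\ge i+2).$$
Then $H_{m,n}=\sum_{m\le i<j\le n}\Phi_{ij}$, and
$$H_{m,n}\le\sum_{m\le i<n}\varphi_i\le H_{m,n}+B_n,\qquad Z_{l,m}(b,c)\,Z_{m,n}(c,c')\le Z_{l,n}(b,c').\tag{2.1}$$

On $\hat X_\omega$ put $I_k=\sum_{i<k<j}\Phi_{ij}$, so that $0\le I_k\le B_k$. This series converges uniformly. Indeed, its terms with $[i,j]\not\subset[-N,N]$ add up to at most
$$\sum_{i<-N}\operatorname{var}_{k-i+1}\varphi_i+\sum_{i<k}\operatorname{var}_{N-i+1}\varphi_i,$$
which tends to $0$ by dominated convergence.

Let $J_{m,n}$ be the sum of the $\Phi_{ij}$ with $i<m<j$ or $i<n<j$. It also converges uniformly, and $0\le J_{m,n}\le B_m+B_n$.

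### Anchors

An *anchor* is a pair $(a,E)$, with $E\subset\Omega_a$, such that for some constants $\bar B,M$ and all $\omega\in E$,
$$B(\omega)\le\bar B,\qquad \log Z_{0,n}(a,a)\ge-Mn\quad\text{for all $E$-times }n>0.$$
Shrinking the set in (F) gives an anchor. Positive measure subsets of anchors are anchors.

By (M), every state leads to $(j,a)$ for all large $E$-times $j$. Every state $(k,b)$ can also be reached from $(i,a)$ for some $E$-time $i<k$. To see this, choose $N$ such that $E\cap\{N_{ab}\le N\}$ has positive measure, and take a visit $i\le k-N$ to this set.

We write $Z_{m,n}=Z_{m,n}(a,a)$ and call the paths in this sum *loops*. Let $\gamma_{m,n}$ be the probability on loops proportional to $e^{H_{m,n}}$.

**Lemma 2.** *All $Z_{m,n}(b,c)$ are finite. There is $P=P(\varphi)\in\mathbb R$ such that every anchor satisfies the following.*

1. *For $\omega\in E$, $\frac1n\log Z_{0,n}\to P$ along $E$-times.*
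2. *Each $\Omega_b$ is a countable increasing union of sets $G$ such that $\limsup\frac1n\log Z_{0,n}(c,b)\le P$ along $G$-times, for every $c\in\mathcal A_\omega$.*
3. *For $\varepsilon>0$ and all $E$-times $i<0\le j$, we have $Z_{i,j}\le C(\omega,\varepsilon)e^{(P+\varepsilon)(j-i)}$.*

*Proof.* Finiteness follows from (F) and (2.1), by extending paths to long loops. For any anchor, Kingman's theorem for the induced map $\theta_E$ gives a constant limit $P\in(-\infty,\infty]$ in (1).

For (2), let $G$ be the set where $Z_{0,j}(b,a)\ge1/N$ for some $E$-time $0<j\le N$. Fix an $E$-time $i<0$ with $Z_{i,0}(a,c)>0$. At each $G$-time $n$,
$$Z_{i,0}(a,c)Z_{0,n}(c,b)\le NZ_{i,n+j}$$
for some $E$-time $n+j\in(n,n+N]$. This proves (2).

Applying (2) to the symbol of a second anchor, and then exchanging the two anchors, shows that $P$ does not depend on the anchor. By (F) it is finite.

For (3), define on $E$ the finite function $u=\sup_n(\log Z_{0,n}-(P+\varepsilon/2)n)$, where $n$ runs over the $E$-times $n\ge0$. By (2.1),
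$$u\circ\theta_E-u\le(M+|P|+\varepsilon)R.$$
Lemma 1 gives $u(\theta^i\omega)=o(|i|)$ along $E$-times. Since $|i|\le j-i$, (3) follows. ∎

Clearly $|P(\varphi)-P(\varphi')|\le\|\varphi-\varphi'\|_\infty$. Adding a real multiple of a test function preserves (V), (F), (H) and the anchors. If $\psi$ involves words of length at most $\ell$, put $\Psi=\sum_{0\le i\le n-\ell}\psi_i$ on loops over $[0,n]$. Then, along $E$-times,
$$p_\psi(t)-P=\lim\tfrac1n\log\gamma_{0,n}(e^{t\Psi}).\tag{2.2}$$
The same formula shows that pressure is convex on $\varphi$ plus the linear span of the test functions.

We will build measures by *concatenation*. Suppose that for each $\omega\in E$ we are given, measurably, a probability on the loops over $[0,R(\omega)]$. Choose the loops between consecutive $E$-times independently with these laws. This defines an invariant measure $\mathfrak m$, and Kac's formula reads
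$$\int f\,d\mathfrak m=\int_E\mathfrak m_\omega\Big(\sum_{0\le i<R}f_i\Big)d\mathbb P .$$

The variational principle is due to [DKS] under stronger integrability assumptions. We prove the version that we need.

**Lemma 3.** *If $\mathcal M_\varphi\ne\emptyset$, then $P=\sup_{\mathcal M_\varphi}\mathsf F$.*

*Proof. Upper bound.* Let $\mathfrak m\in\mathcal M_\varphi$ be ergodic, and suppose that $\eta+\int\varphi\,d\mathfrak m>P+\varepsilon$ for some $\eta<\operatorname{Ent}(\mathfrak m)$ and $\varepsilon>0$. The Shannon–McMillan–Breiman theorem, applied to a finite coarsening of the alphabet, gives $\mathfrak m_\omega[x_0\dots x_n]\le e^{-n\eta}$ for all large $n$.

Choose $b$ and $G$ as in Lemma 2(2), with $B$ bounded on $G$ and $\mathfrak m(\omega\in G,\ x_0=b)>0$. By Birkhoff's theorem and (2.1), almost every point has infinitely many $G$-times $n$ with
$$x_n=b,\qquad \mathfrak m_\omega[x_0\dots x_n]\le e^{H_{0,n}(x)-n(P+\varepsilon)}.$$
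Within $\{x_0=c\}$, this event has $\mathfrak m_\omega$-measure at most $Z_{0,n}(c,b)e^{-n(P+\varepsilon)}$. These bounds are summable over $G$-times, which contradicts the Borel–Cantelli lemma.

*Lower bound.* Define the *cost* of a path $w$ on $[m,n]$ to be $\sup_{[w]}\sum_{m\le i<n}|\varphi_i|$. Take an ergodic $\mathfrak m^0\in\mathcal M_\varphi$. Choose a finite set $\mathcal I$ of symbols, an integer $j\geq1$ and a set $G\subset\theta^{-j}E$ such that on $G$:

- $B$ is bounded and $\mathfrak m^0_\omega(x_0\in\mathcal I)>2/3$;
- each symbol of $\mathcal I\cap\mathcal A_\omega$ leads to $(j,a)$ at uniformly bounded cost.

For $\omega\in E$, fix a $G$-time $l$ such that $(0,a)$ leads to every symbol of $\mathcal I\cap\mathcal A_l$ at time $l$. For all large $G$-times $n$, the event
$$x_l,x_n\in\mathcal I,\qquad \sum_{l\le i<n}|\varphi_i|\le n\Big(1+\int|\varphi|\,d\mathfrak m^0\Big)$$
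has positive $\mathfrak m^0_\omega$-measure. Hence there is a loop over $[0,n+j]$ of cost at most $M'n$, with $M'$ constant.

Replace $E$ by $\theta^jG$ and shrink it. We may then assume that some loop over $[0,R]$ has cost at most $M'R$, and that $\log Z_{0,R}\ge(P-\varepsilon)R$.

Let $\mathcal W_N$ consist of one such loop, chosen measurably, together with all loops over $[0,R]$ whose cost and symbols are at most $N$. Concatenate with probabilities proportional to $e^{H_{0,R}}$ on this finite set. The resulting measure $\mathfrak m$ lies in $\mathcal M_\varphi$. By the chain rule and Kac's formula, its entropy is at least the integral over $E$ of the entropy of the loop law. Therefore
$$\mathsf F(\mathfrak m)\ge\int_E\log\sum_{w\in\mathcal W_N}e^{H_{0,R}(w)}\,d\mathbb P .$$
The integrand is at least $-M'R-\bar B$. By monotone convergence, the right side tends to $\int_E\log Z_{0,R}\,d\mathbb P\ge P-\varepsilon$. ∎

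## 3. Invariant Gibbs measures

Let $\mathcal G_{m,n}$ be the σ-algebra generated by the coordinates outside the open interval $(m,n)$. A probability on $\hat X_\omega$ is *Gibbs* if, for all $m<n$, the conditional law of $x_{m+1}\dots x_{n-1}$ given $\mathcal G_{m,n}$ is proportional to $e^{H_{m,n}+J_{m,n}}$ on the admissible fillings. The normalizing sums are finite by Lemma 2.

Fix an anchor $(a,E)$.

**Proposition 4.** *If $q=p_\psi'(0+)>0$, there is an invariant Gibbs measure $\mu$ with $\mu(\psi)\ge q$.*

*Proof.* Let $t=1/k$. Since $p_\psi(t)-P\ge tq$, formula (2.2) lets us shrink $E$ to a set $E_k$ whose return time satisfies
$$R\ge k,\qquad \log\gamma_{0,R}(e^{t\Psi})\ge t(q-1/k)R.$$
Let $\mu^k$ be the concatenation over $E_k$ of the laws proportional to $e^{H_{0,R}+t\Psi}$. By convexity, the mean of $t\Psi$ under such a law is at least $\log\gamma_{0,R}(e^{t\Psi})$. Hence $\mu^k(\psi)\ge q-1/k$.

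Regard $\mu^k_\omega$ as a measure on the compact space $(\mathbb N\cup\{\infty\})^{\mathbb Z}$. Along a subsequence, $\omega\mapsto\mu^k_\omega(A)$ converges weak* in $L^\infty(\mathbb P)$ for each of the countably many clopen sets $A$. The limits define an invariant probability $\bar\mu$ with marginal $\mathbb P$ and $\bar\mu(\psi)\ge q$. It gives no mass to $\{x_m=b,\ x_n=c\}$ when no path joins these two states.

Fix $-N<m<n<N$. With probability at least $1-(2N+1)/k$, the interval $[-N,N]$ contains no $E_k$-time. In that case the conditional law of $\mu^k_\omega$ given $\mathcal G_{m,n}$ is proportional to
$$\exp\big(H_{m,n}+J'+O(1/k)\big),$$
where $J'$ is a partial sum of $J_{m,n}$ containing all its terms within $[-N,N]$.

Linear inequalities between the masses of finitely many clopen sets pass to the limit, by testing on sets of $\omega$ where the coefficients are bounded. We obtain two estimates.

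First, for a finite set $\mathcal W$ of paths from $(m,b)$ to $(n,c)$,
$$\bar\mu_\omega(x_m=b,\ x_n=c,\ x_{[m,n]}\notin\mathcal W)\le \frac{e^{B_m+B_n}}{Z_{m,n}(b,c)}\sum_{w\notin\mathcal W}e^{H_{m,n}(w)},\tag{3.1}$$
where the sum runs over the remaining paths between these states.

Second, for paths $u,v$ on $[-N,N]$ that agree outside $(m,n)$,
$$\bar\mu_\omega[u]\le\exp\big(H_{-N,N}(u)-H_{-N,N}(v)+\varepsilon_N\big)\,\bar\mu_\omega[v].\tag{3.2}$$
Here $\varepsilon_N=\varepsilon_N(\omega,m,n)\to0$, by the uniform convergence of $J_{m,n}$.

By (3.1), almost surely all coordinates between two finite coordinates are finite. By Poincaré recurrence, almost every point with one finite coordinate has infinitely many in both directions. Thus
$$\bar\mu=\alpha\mu+(1-\alpha)\,\mathbb P\otimes\delta_{\infty^{\mathbb Z}},$$
where $\mu$ is an invariant measure on admissible sequences. The number $\alpha$ is constant by ergodicity of $\theta$, and positive because $\bar\mu(\psi)>0$. We get $\mu(\psi)\ge q/\alpha\ge q$.

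Letting $N\to\infty$ in (3.2) and using martingale convergence shows that $\mu$ is Gibbs. ∎

**Proposition 5.** *There is at most one invariant Gibbs measure $\mu$. It is ergodic. Almost every $\mu_\omega$ has full support and is trivial on the tail σ-algebra $\bigcap_N\mathcal G_{-N,N}$.*

*Proof. Step 1: full support.* Consider any mixing random shift and any invariant measure $\mathfrak m$ with the following property:

(∗) If $\mathfrak m_\omega(x_m=b,\ x_n=c)>0$, then every path from $(m,b)$ to $(n,c)$ has positive mass.

We claim that almost every $\mathfrak m_\omega$ has full support. Choose $c$ with $\mathfrak m(x_0=c)>0$. Given $b$, choose $N$ such that $\{x_0=c,\ N_{cb}\le N\}$ has positive measure. The points that visit this set infinitely often in both directions form an invariant set of positive measure. By ergodicity of $\theta$, it has positive measure in almost every fibre.

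By (M), any path beginning with $b$ therefore extends to a path from some $(m,c)$ to some $(n,c)$ with $\mathfrak m_\omega(x_m=x_n=c)>0$. Now apply (∗). In particular, invariant Gibbs measures have full support.

*Step 2: independent copies meet.* Let $\mu,\mu'$ be invariant Gibbs measures. The measures $\mu_\omega\otimes\mu_\omega'$ define an invariant measure on the fibre product of the shift with itself, which is again mixing. Call $n$ a *meeting time* of $(x,y)$ if it is an $E$-time and $x_n=y_n=a$.

The event that there are only finitely many meeting times is invariant, and is unaffected by changing finitely many coordinates. If it had positive measure, conditioning on it would give an invariant measure with property (∗). By Step 1, this measure would charge $\{\omega\in E,\ x_0=y_0=a\}$, contradicting Poincaré recurrence.

So almost every pair meets. By recurrence again, it meets infinitely often in both directions.

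*Step 3: comparison.* Fix $\omega$. Let $\pi,\pi'$ be Gibbs measures on $\hat X_\omega$ such that $\pi\otimes\pi'$-a.e. pair meets infinitely often in both directions. Let $A$ be a cylinder over $[-l,l]$.

For $-N\le m<-l$ and $l<n\le N$, let $U_{m,n}$ be the event that $m$ and $n$ are the first and last meeting times in $[-N,N]$. It belongs to $\mathcal G_{m,n}\otimes\mathcal G_{m,n}$. On it, the conditional laws of both $x_{[m,n]}$ and $y_{[m,n]}$ are within a factor $e^{2\bar B}$ of $\gamma_{m,n}$. Hence
$$\pi\otimes\pi'(U_{m,n},\ x\in A)\le e^{4\bar B}\,\pi\otimes\pi'(U_{m,n},\ y\in A).$$
Summing over $m,n$ and letting $N\to\infty$ gives $\pi\le e^{4\bar B}\pi'$.

*Step 4: conclusion.* Suppose that a tail event $U$ has $0<\mu_\omega(U)<1$. Then $\mu_\omega(\cdot\mid U)$ and $\mu_\omega(\cdot\mid U^c)$ are mutually singular Gibbs measures. Their product is absolutely continuous with respect to $\mu_\omega\otimes\mu_\omega$. This contradicts Steps 2 and 3, so the tail is trivial.

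By reverse martingale convergence, the Gibbs conditional probabilities of a cylinder $A$ given $\mathcal G_{-N,N}$ converge to $\mu_\omega(A)$ at $\mu_\omega$-a.e. point, and to $\mu'_\omega(A)$ at $\mu'_\omega$-a.e. point. Since $\mu_\omega\ll\mu'_\omega$ by Step 3, we get $\mu=\mu'$.

Finally, the limit of the Birkhoff averages of a test function is tail measurable in each fibre. It therefore depends only on $\omega$, and so is constant. This proves ergodicity. ∎

## 4. Proof of Theorem A

Proposition 4 gives (a)⇒(b).

### (b)⇒(c)

Let $\mu$ be the invariant Gibbs measure. Shrink $E$ so that $\mu_\omega[a]\ge\delta>0$ on $E$. By tail triviality, for each fixed $E$-time $n$,
$$\mu_\omega(x_m=x_n=a)\ge\delta^2/2\quad\text{for all $E$-times $m$ with $|m|$ large.}\tag{4.1}$$
In Steps 1–3, $n\to\infty$ through $E$-times.

*Step 1: loop measures converge.* Choose $m=m(n)<-n$ satisfying (4.1), and put $\Delta_n=1_{\{x_m=x_n=a\}}e^{-J_{m,n}}$. For a cylinder $A$ and large $n$, the Gibbs property gives
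$$\gamma_{m,n}(A)=\frac{\mu_\omega(1_A\Delta_n)}{\mu_\omega(\Delta_n)},\qquad \mu_\omega(\Delta_n)\ge e^{-2\bar B}\delta^2/2 .$$
Fix $N$. The terms of $J_{m,n}$ that involve coordinates in $(-N,N)$ form a tail of the series $J_{-N,N}$. So $\Delta_n$ is uniformly within $o(1)$ of a $\mathcal G_{-N,N}$-measurable function with values in $[0,1]$. Consequently
$$\limsup_n|\operatorname{Cov}_{\mu_\omega}(1_A,\Delta_n)|\le\|\mu_\omega(A\mid\mathcal G_{-N,N})-\mu_\omega(A)\|_{L^1(\mu_\omega)}.$$
The right side tends to $0$ as $N\to\infty$. Thus $\gamma_{m,n}\to\mu_\omega$ on cylinders, and hence in total variation on each finite window.

*Step 2: ratio limits.* Fix a state $(k,b)$. The difference $H_{m,n}-H_{m,k}-H_{k,n}$ converges uniformly to $I_k$. Removing it from the weights of $\gamma_{m,n}$ makes the past and the future independent on $\{x_k=b\}$. Passing to the limit gives a product decomposition
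$$1_{\{x_k=b\}}e^{-I_k}\mu_\omega=\nu^-_{k,b}\otimes\nu_{k,b}.\tag{4.2}$$
Here $\nu^-_{k,b}$ is a finite nonzero measure on pasts, and $\nu_{k,b}$ is a fully supported probability on $[b]\subset X_k$. Moreover, $\nu_{k,b}$ is the limit of the laws $\gamma^b_{k,n}$ proportional to $e^{H_{k,n}}$ on paths from $(k,b)$ to $(n,a)$.

Let $bc$ be an edge at time $k$, and let $A\subset[c]$ be a cylinder at time $k+1$. Since $H_{k,n}-H_{k+1,n}=\inf_{[x_k\dots x_n]}\varphi_k$ converges uniformly to $\varphi_k$,
$$\gamma^b_{k,n}(bA)=\frac{Z_{k+1,n}(c,a)}{Z_{k,n}(b,a)}\Big(\int_Ae^{\varphi_k(bx)}\,d\nu_{k+1,c}(x)+o(1)\Big).$$
So the ratio has a limit in $(0,\infty)$, and on $[bc]$,
$$\nu_{k,b}(b\,dx)=\Big(\lim_n\frac{Z_{k+1,n}(c,a)}{Z_{k,n}(b,a)}\Big)e^{\varphi_k(bx)}\,\nu_{k+1,c}(dx).\tag{4.3}$$
Any two states lead to a common state. Therefore every ratio $Z_{k,n}(b,a)/Z_{l,n}(c,a)$ converges in $(0,\infty)$.

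*Step 3: the triple.* Let $\tau$ be the last $E$-time $\le0$, and $\tau'$ the last $E$-time $\le 1$. Define
$$\nu_\omega=\sum_b\Big(\lim_n\frac{Z_{0,n}(b,a)}{Z_{\tau,n}}\Big)\nu_{0,b},\qquad\lambda_\omega=\lim_n\frac{Z_{\tau,n}}{Z_{\tau',n}},$$
$$h_\omega(x)=\frac1{\nu_\omega[x_0]}\int e^{I_0(z,x)}\,d\nu^-_{0,x_0}(z).$$
By (4.3), $\mathcal L_\omega^*\nu_{\theta\omega}=\lambda_\omega\nu_\omega$. By (4.2), $h_\omega\nu_\omega$ is the one-sided marginal of $\mu_\omega$. Since $I_0=\sum_{i<0}(\varphi_i-\inf_{[x_i\dots x_0]}\varphi_i)$,
$$\operatorname{var}_l\log h_\omega\le\sum_{k\ge1}\operatorname{var}_{k+l}\varphi_{-k}\qquad(l\ge1).\tag{4.4}$$
Hence $h_\omega$ is continuous.

Invariance of $\mu$ gives $\mathcal L_\omega h_\omega=\lambda_\omega h_{\theta\omega}$ at $\nu_{\theta\omega}$-a.e. point. Each summand of $\mathcal L_\omega h_\omega$ obeys the bound (4.4) for $\theta\omega$, so the sum is finite and continuous. By full support, the equation holds everywhere.

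*Step 4: the eigenvalue.* For $\omega\in E$ we have $\nu_\omega[a]=1$, and $\delta e^{-\bar B}\le h_\omega\le e^{\bar B}$ on $[a]$. Put $\Lambda_{i,j}=\prod_{i\le k<j}\lambda_k$. For every loop $w$ between $E$-times $i<j$, the eigenmeasure equation and (2.1) give
$$K^{-1}\le\frac{\mu_\omega[w]}{\Lambda_{i,j}^{-1}e^{H_{i,j}(w)}}\le K\tag{4.5}$$
with $K$ constant. Together with (4.1), this shows that for $\omega\in E$ and all large $E$-times $n$, with a larger $K$,
$$K^{-1}\le Z_{0,n}/\Lambda_{0,n}\le K,\qquad \gamma_{0,n}(w)\le K\mu_\omega[w].\tag{4.6}$$

We have $\lambda_\omega=1$ unless $\theta\omega\in E$. In that case $\lambda_\omega\ge Z_{\tau,1}\ge e^{-M(1-\tau)}$. So $\log^-\lambda$ is integrable by Kac's formula. Birkhoff's theorem and (4.6) now give $\int\log\lambda\,d\mathbb P=P$.

### (c)⇒(b), uniqueness and convergence

For any triple, $\mu=h\nu$ is invariant. Given the coordinates in $[-N,m]\cup[n,\infty)$, the conditional law of those in $(m,n)$ is proportional to
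$$h_{-N}\exp\sum_{-N\le i<n}\varphi_i.$$
By invariance of $\mu$ and continuity of $h$, the oscillation of $\log h_{-N}$ on $[x_{-N}\dots x_m]$ tends to $0$ in $\mu$-probability as $N\to\infty$. The exponential factor yields the Gibbs weights in the limit. So $\mu$ is Gibbs, by martingale convergence.

Two triples therefore define the same $\mu$. The conditional probability of $x_0$ given $x_1,x_2,\dots$ is
$$g=\frac{e^\varphi h}{\lambda\,h\circ T},$$
so it is the same for both triples. Hence $u=h'/h$ satisfies $u=(\lambda'/\lambda)\,u\circ T$ almost everywhere. Thus $u_\omega$ is tail measurable, and it is constant by Proposition 5 and continuity. This proves uniqueness of the triple.

The function $(L^n_\omega f/h_n)\circ T^n$ is the $\mu_\omega$-conditional expectation of $f/h_\omega$ given $x_n,x_{n+1},\dots$. So tail triviality gives (1.1).

### (b)⇒(a)

By ergodicity and (4.6), $\Psi/n\to\mu(\psi)$ in $\gamma_{0,n}$-probability. Jensen's inequality in (2.2) gives
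$$p_\psi(t)\ge P+t\mu(\psi)\qquad(t\in\mathbb R).\tag{4.7}$$
By full support, $p_\psi'(0+)\ge\mu(\psi)>0$ for every test function. Propositions 4 and 5 give the reverse inequality $p_\psi'(0+)\le\mu(\psi)$.

### Equilibrium states

Let $\mathfrak m$ be an equilibrium state. Lemma 3 gives $p_\psi(t)\ge P+t\,\mathfrak m(\psi)$. Some test function has $\mathfrak m(\psi)>0$, so $\varphi$ is positive recurrent. Then $\mathfrak m(\psi)\le p_\psi'(0+)=\mu(\psi)$ for every test function. Both measures are probabilities, so $\mathfrak m=\mu$.

Conversely, let $\varphi$ be positive recurrent with $\varphi\in L^1(\mu)$. Since $g\le1$, the function $\log h-\log h\circ T$ is bounded above by the integrable function $\log\lambda-\varphi$. By Lemma 1 its integral is zero. Therefore
$$\operatorname{Ent}(\mu)\ge-\int\log g\,d\mu=P-\int\varphi\,d\mu,$$
and $\mu$ is an equilibrium state. ∎

## 5. Proof of Theorem B

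Assume (H). Each of (i)–(iii) implies positive recurrence, so we may use the triple of §4. The letter $K$ denotes constants independent of $\omega$, of $n$ and of the functions involved.

### 5.1 Local estimates

We have $D(\theta\omega)=s(D(\omega)+\kappa(\omega))$. So for $x,y\in X_{\theta\omega}$ with $x_0=y_0$,
$$|\varphi_\omega(bx)-\varphi_\omega(by)|+d_\omega(bx,by)\le s\,d_{\theta\omega}(x,y).\tag{5.1}$$
Let $\mathcal C_\omega$ be the cone of functions $f\ge0$ with $f(x)\le e^{d_\omega(x,y)}f(y)$ whenever $x_0=y_0$. By (5.1), $L_\omega$ preserves this inequality. So does multiplication by the indicator of a union of 1-cylinders.

By (4.4), $h_\omega\in\mathcal C_\omega$, so $h$ is a weight. Every weight $V$ satisfies $\|V\|_V\le2$ and $\|h\|_V\le2$.

**Lemma 6.** *Let $V$ be a weight, $v(\omega)=\nu_\omega(V_\omega)$, $n\ge0$ and $d=d_n(x,y)$. If $s^nd\le1$, then*
$$|L^nf(x)-L^nf(y)|\le s^nd\,\|f\|_V\,L^nV(x)+(e^d-1)\,L^n|f|(y).\tag{5.2}$$
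*On each 1-cylinder $[b]\subset X_n$,*
$$L^n|f|\le\frac{e^{2D_n}}{\mu_n[b]}\big(\nu_\omega(|f|)+D_ns^nv(\omega)\|f\|_V\big)h_n.\tag{5.3}$$

*Proof.* By (5.1), corresponding $n$-th preimages of $x$ and $y$ are at distance at most $s^nd$, and their Birkhoff sums differ by at most $d$. Summing over preimages gives (5.2).

Applying (5.2) to $|f|$ gives, for $x,y\in[b]$,
$$L^n|f|(x)\le e^d\big(L^n|f|(y)+s^nd\,\|f\|_V\,L^nV(y)\big).$$
This also holds when $s^nd>1$, because $|f|\le\|f\|_VV$. Multiply by the inequality $h_n(y)\le e^dh_n(x)$, use $d\le D_n$, and integrate over $y\in[b]$ against $\nu_n$. This gives (5.3). ∎

### 5.2 (i)⇒(ii)

*Step 1: every test function lowers the pressure.* Suppose $P(\varphi-\psi_0)<P(\varphi)$, and let $\psi$ be any test function. For small $t\in(0,1)$ we still have $P(\varphi-t\psi-\psi_0)<P(\varphi-t\psi)$. So $\varphi-t\psi$ is positive recurrent. Let $\mu^t$ be its Gibbs measure. By (4.7),
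$$P(\varphi)\ge P(\varphi-t\psi)+t\mu^t(\psi)>P(\varphi-\psi).\tag{5.4}$$

*Step 2: exponential tails.* Shrink $E$ so that $D$ is bounded on it, and put $\chi=1_E(\omega)1_{[a]}(x)$. By (5.4), $2\varepsilon:=P(\varphi)-P(\varphi-\chi)$ is positive.

Call $i$ a *visit* if $\chi_i=1$. Let $i<0\le j$ be $E$-times. By (4.5), the $\mu_\omega$-probability that $i$ and $j$ are consecutive visits is at most $K\Lambda_{i,j}^{-1}Z^{\varphi-\chi}_{i,j}$.

Apply Lemma 2(3) to $\varphi-\chi$, and Birkhoff's theorem to $\log\lambda$ in both directions. This bounds the probability by $C(\omega)e^{-\varepsilon(j-i)}$. Visits occur in both directions almost surely, so summing over $i<-k$ and $j\ge0$ gives
$$\mu_\omega(\text{no visit in }[-k,-1])\le C'(\omega)e^{-\varepsilon k}.\tag{5.5}$$

*Step 3: the weight.* Fix $\rho$ with $\max(s,e^{-\varepsilon})<\rho<1$. Let $\hat L_\omega f=L_\omega((1-\chi_\omega)f)$, and define
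$$V_\omega=\sum_{k\ge0}\rho^{-k}\hat L^k_{\theta^{-k}\omega}h_{\theta^{-k}\omega}.$$
The $\nu_\omega$-integral of the $k$-th term is $\rho^{-k}$ times the probability in (5.5). Hence $1\le v(\omega)=\nu_\omega(V_\omega)<\infty$. All terms lie in $\mathcal C_\omega$, so $V$ is finite everywhere and is a weight. By construction,
$$\hat L_\omega V_\omega=\rho(V_{\theta\omega}-h_{\theta\omega}),\qquad \hat L^k_\omega h_\omega\le\hat L^k_\omega V_\omega\le\rho^kV_k.\tag{5.6}$$
Integrating the first identity gives $v(\theta\omega)\le(1+\rho^{-1})v(\omega)$. By Lemma 1, $v$ is tempered.

*Step 4: a Doeblin–Fortet inequality.* Write $\|\cdot\|=\|\cdot\|_V$ and $v=v(\omega)$. Decomposing according to the last visit,
$$L^n_0=\hat L^n_0+\sum_{i=0}^{n-1}\hat L_{i+1}^{\,n-i-1}L_i\,\chi_i\,L^i_0 .$$
Since $D$ and $1/\mu_\omega[a]$ are bounded on $E$, (5.3) gives
$$\chi_iL^i|f|\le K\big(\nu_\omega(|f|)+s^iv\|f\|\big)h_i.$$
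Now use $L_ih_i=h_{i+1}$, (5.6) and $s<\rho$, and sum the geometric series:
$$L^n|f|\le K\big(\rho^nv\|f\|+\nu_\omega(|f|)\big)V_n .$$
Taking $f=V_\omega$ gives $L^nV_\omega\le KvV_n$. Substituting both bounds in (5.2), we obtain
$$\|L^n_\omega f\|\le K\big(\rho^nv(\omega)\|f\|+\nu_\omega(|f|)\big).\tag{5.7}$$
In particular $\|L^n_\omega\|\le Kv(\omega)$ for all $n\ge0$.

*Step 5: convergence in norm.* Let $A_n(\omega)$ be the norm of $L^n_\omega$ on $\ker\nu_\omega$. To see that it is measurable, encode continuous functions by their values on a measurably chosen dense sequence. Then $A_n$ is a supremum over the sections of a measurable subset of $\Omega\times\mathbb R^{\mathbb N}$, and the measurable projection theorem applies.

The unit ball of $\|\cdot\|$ is equicontinuous at every point and is dominated by $V_\omega\in L^1(\nu_\omega)$. It is therefore compact in $L^1(\nu_\omega)$. Since the operators $L^n_\omega$ are $L^1$-contractions, (1.1) gives
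$$\varepsilon_n(\omega):=\sup\{\nu_n(|L^n_\omega f|):\|f\|\le1,\ \nu_\omega(f)=0\}\to0 .$$
Applying (5.7) at $\theta^n\omega$,
$$A_{n+k}(\omega)\le K\rho^kv(\theta^n\omega)v(\omega)+K\varepsilon_n(\omega).$$
Letting $k\to\infty$ and then $n\to\infty$ shows that $A_n(\omega)\to0$.

*Step 6: the rate.* Choose $N$ and a set $G$, with return time at least $N$, on which $A_n\le1/2$ for all $n\ge N$.

Suppose $[0,n)$ contains $k$ $G$-times. Cut it at all of them except the last. Every piece after the initial one starts at a $G$-time and has length at least $N$. By submultiplicativity, $A_n(\omega)\le Kv(\omega)2^{1-k}$.

The function
$$u(\omega)=\sup_{n\ge0}\sum_{0\le i<n}\big(\tfrac12\mathbb P(G)-1_G(\theta^i\omega)\big)$$
is finite by Birkhoff's theorem, and $u\circ\theta-u\le1$. So $2^u$ is tempered by Lemma 1, and
$$A_n(\omega)\le 2Kv(\omega)2^{u(\omega)}\,2^{-n\mathbb P(G)/2}.$$
Since $\|f-\nu_\omega(f)h_\omega\|\le(1+2v(\omega))\|f\|$, this proves (ii).

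### 5.3 (ii)⇒(iii)

Since $D\ge s$ and $h\le V$, we have $\|fh\|_V\le K\|f\|_{\rm Lip}$. The correlation in (iii) equals
$$\int g\,\big(L^n(fh)-\mu_\omega(f)h_n\big)\,d\nu_n.$$
Its absolute value is at most $KC(\omega)\sigma^nv(\theta^n\omega)\|f\|_{\rm Lip}\|g\|_\infty$. As $v$ is tempered, so is $\sup_{n\ge0}\sigma^{n/2}v(\theta^n\omega)$. This gives (iii) with rate $\sqrt\sigma$ and a tempered constant.

### 5.4 (iii)⇒(i)

Let $\psi=1_G(\omega)1_{[w]}(x)$, where $C$, $D$ and $1/\mu_\omega[w]$ are bounded on $G$. We use the weight $h$, and constants may now depend on $\psi$.

Multiplication by $\psi$ is uniformly bounded for $\|\cdot\|_h$, because $D\ge s$. For $\omega\in G$ we have $\|g/h\|_{\rm Lip}\le K\|g\|_h$.

Put $\sigma_1=\max(\sigma,s)^{1/2}$ and define the seminorms
$$[\![g]\!]_\omega=\sup_{n\ge0}\sigma_1^{-n}\|\psi_nL^n_\omega g\|_h .$$
They satisfy $[\![L_\omega g]\!]_{\theta\omega}\le\sigma_1[\![g]\!]_\omega$ and $\|\psi_\omega g\|_h\le[\![g]\!]_\omega$. We claim that
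$$[\![g]\!]_\omega\le K\|g\|_h\qquad\text{if }\omega\in G\text{ and }\nu_\omega(g)=0.\tag{5.8}$$

Let $\|g\|_h\le1$, let $n$ be a $G$-time, and put $k=\lfloor n/2\rfloor$. By (5.2), $\|L^kg\|_h\le K$. By (iii), $\nu_k(|L^kg|)\le K\sigma^k$. Applying (5.3) to $L^kg$ over the remaining $n-k$ steps gives
$$L^{n-k}|L^kg|\le K\sigma_1^nh_n\quad\text{on }[w_0].$$
Then (5.2) gives $\|1_{[w_0]}L^ng\|_h\le K\sigma_1^n$. This proves (5.8).

Now let $t>0$ be small and $\eta=1-e^{-t}$, so that $e^{-t\psi}=1-\eta\psi$. Write $f=\alpha h_\omega+g$ with $\nu_\omega(g)=0$. Then $L_\omega(e^{-t\psi}f)=\alpha'h_{\theta\omega}+g'$, where
$$\alpha'=\alpha-\eta\,\nu_\omega(\psi f),\qquad g'=L_\omega g-\eta L_\omega\big(\psi f-\nu_\omega(\psi f)h_\omega\big).$$
We have $\|\psi f\|_h\le K|\alpha|+[\![g]\!]$, and $\psi_\omega=0$ off $G$. So (5.8) yields
$$|\alpha'|\le(1-\eta\mu_\omega(\psi))|\alpha|+\eta[\![g]\!],\qquad[\![g']\!]\le\sigma_1[\![g]\!]+K\eta\big(|\alpha|+[\![g]\!]\big).$$
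For all sufficiently small $\eta$ it follows that
$$|\alpha'|+\sqrt\eta\,[\![g']\!]\le\big(1-\eta\mu_\omega(\psi)+K\eta^{3/2}\big)\big(|\alpha|+\sqrt\eta\,[\![g]\!]\big).$$

Start from $f=h_\omega$ and iterate. After $n$ steps, the coefficient of $h_n$ is $\mu_\omega(\exp(-t\sum_{0\le i<n}\psi_i))$. By Birkhoff's theorem, (4.6) and (2.2),
$$p_\psi(-t)-P\le-\eta\mu(\psi)+K\eta^{3/2}.$$
Hence $p'_\psi(0-)\ge\mu(\psi)>0$, which is (i).

### 5.5 The remaining assertions

The map $\psi\mapsto p'_\psi(0-)$ is monotone and positively homogeneous. It is superadditive by convexity of pressure. Every test function is an increasing limit of positive linear combinations of those used in §5.4. Therefore, under (i), $p'_\psi(0-)\ge\mu(\psi)=p_\psi'(0+)$ for every test function. So $p_\psi$ is differentiable at $0$.

If $\mathsf F(\mathfrak m_k)\to P$, Lemma 3 shows that every limit point of $\mathfrak m_k(\psi)$ is a subgradient of $p_\psi$ at $0$. Hence $\mathfrak m_k(\psi)\to\mu(\psi)$.

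Now let $\mathcal M_\varphi\neq\emptyset$. By Lemma 3, $P_\infty(\varphi)\le P(\varphi-\psi)$ for every test function. So (i) implies (iv).

If (i) fails, then $P(\varphi-1_{\{x_0\le k\}})=P$ for all $k$. By Lemma 3 there are $\mathfrak m_k\in\mathcal M_\varphi$ with
$$\mathsf F(\mathfrak m_k)-\mathfrak m_k(x_0\le k)>P-1/k.$$
Since $\mathsf F\le P$, we get $\mathfrak m_k(x_0\le k)<1/k$ and $\mathsf F(\mathfrak m_k)\to P$. So (iv) fails. ∎

**Proof of Corollary C.** The condition $P(\varphi-\psi)<P(\varphi)$ is open because pressure is 1-Lipschitz.

For density, fix $\varepsilon>0$. Choose $\mathfrak m$ with $\mathsf F(\mathfrak m)>P(\varphi)-\varepsilon/2$, and then $\psi=1_{\{x_0\le k\}}$ with $\mathfrak m(\psi)>1/2$. By Lemma 3, $P(\varphi+\varepsilon\psi)>P(\varphi)$. So $\varphi+\varepsilon\psi$ is SPR. ∎

## 6. Applications

### 6.1 Pinning with arbitrary ergodic disorder

Let $q(n)>0$ satisfy $\sum_{n\ge1}q(n)\le1$ and $\log q(n)=o(n)$. Let $\xi\in L^1(\mathbb P)$. The pinning model with parameter $u\in\mathbb R$ has partition function
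$$Z^u_n=\sum_{0=t_0<\dots<t_k=n}\ \prod_{i<k}e^{u+\xi(\theta^{t_i}\omega)}q(t_{i+1}-t_i).$$
Its exponential growth rate is the free energy $\mathrm f(u)$. The *localized phase* is $\{\mathrm f>0\}$.

Exponential decay of correlations in this phase is known for independent disorder [GT, GZ], and for Gaussian disorder with summable covariances [GLZ]. In those cases finer results, such as smoothness of $\mathrm f$, are also known. The next result needs no decorrelation assumption on the disorder.

Take the renewal shift with edges $1\to n$ and $n+1\to n$ for $n\ge1$, and the potential
$$\varphi^u_\omega(x)=1_{\{x_0=1\}}\big(u+\xi(\omega)+\log q(x_1)\big).$$
Then $Z_{0,n}(1,1)=Z_n^u$, and the contacts are the times $i$ with $x_i=1$.

**Corollary D.** *The potential $\varphi^u$ has a spectral gap if and only if $\mathrm f(u)>0$. Throughout the localized phase there is a unique invariant Gibbs measure, it has quenched exponential decay of correlations with a tempered constant, and $\mathrm f$ is $C^1$.*

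*Proof.* Conditions (M) and (H) are clear. The bounds
$$e^{u+\xi(\omega)}q(n)\le Z_n^u\le\exp\sum_{0\le i<n}(u+\xi_i)^+$$
give (F) and $0\le\mathrm f(u)\le\int(u+\xi)^+d\mathbb P$. So $\mathrm f(u)\to0$ as $u\to-\infty$.

For $\psi=1_{[1]}$ we have $p_\psi(t)=\mathrm f(u+t)$. If $\mathrm f(u)>0$, then $\mathrm f(u-t)<\mathrm f(u)$ for large $t$, so $\varphi^u$ is SPR. If $\mathrm f(u)=0$, then (5.4) fails, so $\varphi^u$ is not SPR. Now apply Theorems A and B, and recall that a differentiable convex function is $C^1$. ∎

### 6.2 Random β-shifts

Let $\beta:\Omega\to(1,\beta_{\max}]$ be measurable. Reading a digit $j\ge0$ at time $n$ transforms a length $\ell\in(0,1]$ into $\min(1,\beta_n\ell-j)$. The step is *allowed* if the result is positive, and is a *reset* if $\beta_n\ell-j>1$.

The random β-shift $Y_\omega$ is the set of sequences that can be read from $\ell=1$ at time $0$. It codes the random maps $x\mapsto\beta_\omega x\bmod1$.

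For constant β, Hölder potentials have unique, exponentially mixing equilibrium states [CT, Cl]. For random β, the results of [AFGV] require a contraction condition on the potential. On the β-shift no such condition is needed.

**Corollary E.** *Let $\phi$ be a bounded measurable potential on the random β-shift, with $\operatorname{var}_k\phi_\omega\le Kr^k$ for all $k$ and $\omega$. Then $\phi$ has a unique equilibrium state, and it has quenched exponential decay of correlations.*

*Proof.* We use the following monotonicity throughout. Lowering digits, or raising the initial length, keeps a sequence allowed and keeps each of its resets.

*The Markov extension.* The *level* is the number of steps since the last reset, or since the start if there has been none. At any length, exactly one allowed digit is not a reset. So the time and the level determine the length.

Let $X$ be the random Markov shift whose symbols are the pairs (level, digit), and let $\varphi$ be the lift of $\phi$. Reading zeros leads to level $0$ and stays there, because $\prod_n\beta_n=\infty$. This gives (M).

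Condition (H) is clear. Since $\phi$ and the digits are bounded, (F) holds, and the symbol $(0,0)$ with $E=\Omega$ is an anchor.

Write $S_n\phi$ for Birkhoff sums. There is $K_1$ such that changing $k$ digits changes $S_n\phi$ by at most $K_1k$. Put
$$\zeta_n=\sum_we^{S_n\phi(w0^\infty)},\qquad M_n=\max_wS_n\phi(w0^\infty),$$
where $w$ runs over the allowed words of length $n$. Lowering the last nonzero digit by one is an at most $(n+1)$-to-one map into the words that end at level $0$. Hence $P=P(\varphi)=\lim\frac1n\log\zeta_n$.

*A gap between $P$ and $M_n/n$.* Put $\gamma=\log(1+e^{-K_1})$. Suppose a maximizing word has $k$ nonzero digits. Lowering any subset of them by one gives
$$\log\zeta_n\ge M_n+\gamma k.$$

Choose $N$ and a set $G$, with return time at least $N$, such that reading $10^{N-1}$ from level $0$ at a $G$-time ends at level $0$. Inserting this word into $0^n$ at any set of $G$-times in $[0,n-N]$ gives
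$$\log\zeta_n\ge M_n-K_1k+\gamma\,\mathbb P(G)n-o(n).$$
A convex combination of the two bounds eliminates $k$. We get
$$\limsup M_n/n\le P-c,\qquad c=\gamma^2\,\mathbb P(G)/(K_1+\gamma)>0.$$

*Strong positive recurrence.* Let $\psi$ be the indicator of level $0$, which is a test function. A loop is determined by the times and digits of its resets. Therefore
$$P(\varphi-t\psi)\le P-c+\log(1+\beta_{\max}e^{-t}),$$
which is less than $P$ for large $t$. So $\varphi$ is SPR. It has a unique equilibrium state $\mu$, with exponential decay of correlations.

*Projection to the β-shift.* Consider two bi-infinite paths with the same digits, each at level $0$ infinitely often in the past. After the first path has been at level $0$, the next reset of the second path is a common reset, by monotonicity. The paths agree from then on. This happens arbitrarily far in the past, so they coincide. Thus the projection of $\mu$ is isomorphic to $\mu$ over $\Omega$, and has free energy $P$. It also inherits the decay of correlations.

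Conversely, let $\mathfrak m$ be an ergodic measure on the two-sided β-shift. If its relative entropy is zero, its free energy is at most $\limsup M_n/n<P$.

Suppose its entropy is positive. Read a typical sequence $y$ from length $1$ at time $m$. By monotonicity, the level at time $0$ is nondecreasing as $m\to-\infty$. If it is unbounded, then for infinitely many $k$ the word $y_{-k}\dots y_{-1}$ is the unique reset-free word from level $0$ at time $-k$. By the Shannon–McMillan–Breiman theorem for $T^{-1}$ and the Borel–Cantelli lemma, this has probability zero.

So the levels stabilize at all times. They lift $\mathfrak m$ to a measure on $X$ with the same free energy. By Lemma 3 and Theorem A, this free energy is at most $P$, with equality only if the lift is $\mu$. The ergodic decomposition completes the proof. ∎
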